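# Coherent and incoherent decay in chaotic cavities beyond the loop expansion: exact survival probability and a decoherence-driven transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference slows the escape of a particle from a chaotic cavity, and an environment weakens this interference. Their competition has been computed for the first loop correction. We solve it to all orders for a random-matrix cavity with Caldeira–Leggett position decoherence, with or without time-reversal symmetry. We prove, with an error bound uniform in the initial state, that the survival probability obeys a renewal equation whose kernel is the coherent decay law. The solution holds for any number $M$ of open channels and any ratio of the decoherence time $\tau_d$ to the Heisenberg time $T_H$. It also shows a transition that no finite loop order can detect. The asymptotic decay rate equals $1/\tau_d$ exactly as long as $T_H/\tau_d\le (M+1)(M-2/\beta)/M$, with $\beta$ the Dyson index, and is smaller than $1/\tau_d$ beyond this point. Below the threshold, a finite fraction of the surviving population condenses in anomalously long-lived states.

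## I. INTRODUCTION

A quantum particle confined in a cavity can be exposed to the outside world in two ways. An opening lets probability escape but preserves phases. An environment destroys phases but removes no probability. When the classical dynamics is chaotic, the effect of each depends on only a few macroscopic parameters, so their combined effect should also follow a universal law.

For the opening alone this law is known. The classical survival probability $e^{-t/\tau_D}$, with $\tau_D$ the dwell time, acquires quantum corrections [1] and eventually crosses over to a power law. Supersymmetry gives the full function [2–4], and correlated classical trajectories reproduce its expansion in $1/T_H$ [5,6].

Moreno and Urbina [7] added a Caldeira–Leggett bath to the trajectory approach and obtained the first correction, for systems with time-reversal symmetry. To our knowledge this remains the most complete result for the problem. It requires many channels and times shorter than $\sqrt{\tau_DT_H}$, so it does not determine how the population finally decays.

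Here we remove these restrictions, working with the random-matrix map that describes the universal regime. We show that the decay law with decoherence is an explicit transform of the decay law without it. We then use this transform to find the long-time decay rate, the leading eigenvalue of the evolution, and the structure of the state that survives.

Several ideas involved have a history. Renewal equations of our type describe stochastic resetting [8], and the voltage-probe model *postulates* that dephasing acts by absorption and random reinjection [9,10]. Dephasing in chaotic transport has also been studied semiclassically [11] and through monitoring [12]. Weak noise is known to act as depolarizing noise when the dynamics is randomized afresh at each step [13,14], but such randomization erases the interference of interest here. Our task is to derive the renewal structure for a fixed map, iterated up to the Heisenberg time, with a bath that couples only to position. The mathematical mechanism of the resulting transition is that of pinning models [15] and of Kingman's selection–mutation model [16].

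Section II defines the model of decoherence. Section III collects the properties of coherent decay that we need. Section IV derives the renewal equation and its consequences, and Section V concludes.

## II. CALDEIRA–LEGGETT DECOHERENCE IN A QUANTUM MAP

For an Ohmic bath at high temperature, and with dissipation neglected, a pair of paths is weighted by $\exp[-\alpha\int ds\,|\mathbf Q(s)-\mathbf Q'(s)|^2]$ [7,17]. We use the stroboscopic form of this functional.

The cavity has an $N$-dimensional Hilbert space, and we write $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The components $Q_\mu$ of the position are real symmetric matrices. Only differences of positions matter, so we shift them to have $\operatorname{tr}Q_\mu=0$. As in Ref. [7], the variance of position sets the decoherence rate:

$$\sigma^2=\sum_\mu\operatorname{tr}Q_\mu^2,\qquad \gamma=\frac1{\tau_d}=2\alpha\sigma^2 .$$

With $q_\mu=Q_\mu/\sigma$, define

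$$\mathcal J(Y)=\sum_\mu q_\mu Yq_\mu,\qquad B=\mathcal J(1),\qquad b=\sum_\mu\|q_\mu\|^2 .$$

Then $\operatorname{tr}B=1$. For a bounded cavity $b$ stays bounded as $N\to\infty$, and we assume this. The symbol $C$ denotes constants that depend only on $b$. We take $0<\gamma\le1$.

In one time step the bath multiplies $\rho(\mathbf Q,\mathbf Q')$ by $e^{-\alpha|\mathbf Q-\mathbf Q'|^2}$. This is the action of $e^{\mathcal D}$, where

$$\mathcal D(Y)=-\alpha\sum_\mu[Q_\mu,[Q_\mu,Y]]=\gamma\mathcal J(Y)-\frac\gamma2(BY+YB).\tag{1}$$

The coherent evolution over one step, including escape, is a matrix $A$ with $\|A\|\le1$. The full step and the survival operator are

$$\Phi(\rho)=e^{\mathcal D}(A\rho A^\dagger),\qquad W_n=\Phi^{*n}(1),\tag{2}$$

where the star denotes the dual map. An initial state $\rho$ survives $n$ steps with probability $\operatorname{Tr}\rho W_n$.

We split the action of the bath into a part without quantum jumps and a part with at least one:

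$$e^{\mathcal D}(Y)=GYG+\mathcal R(Y),\qquad G=e^{-\gamma B/2}.\tag{3}$$

The map $\mathcal R$ is self-dual. The Dyson series in $\mathcal J$ shows that it is positive and that

$$\mathcal R(1)=1-G^2\le\gamma b,\qquad \|\mathcal R(Y)-\gamma\mathcal J(Y)\|\le C\gamma^2\|Y\| .$$

The propagator between jumps is $K=GA$.

## III. OPEN CHAOTIC CAVITY AND COHERENT SURVIVAL PROBABILITY

Without the bath, the survival operator and its microcanonical average are

$$X_n=A^{\dagger n}A^n,\qquad p_n=\operatorname{tr}X_n .\tag{4}$$

A chaotic cavity with $M$ perfectly open channels is modeled by the $N\times N$ corner of an $(N+M)\times(N+M)$ unitary matrix [18],

$$\mathcal U=\begin{pmatrix}S_0&a\\ a'&A\end{pmatrix}.$$

The matrix $\mathcal U$ is drawn from the circular orthogonal ($\beta=1$) or circular unitary ($\beta=2$) ensemble. Then $T_H=N$ and $\tau_D=N/M$. From now on $t=n/N$ is the time in units of $T_H$, and $g=\gamma N=T_H/\tau_d$. A tilde denotes the Laplace transform in $t$.

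The coherent decay law $P_0(t)$ was computed by supersymmetry; see Ref. [2] and Eqs. (4) and (5) of Ref. [4]. For $\beta=2$ it is

$$P_0(t)=\frac1t\int_{\max(0,1-t)}^1dx\,(2x+t-1)\Big(\frac{x}{x+t}\Big)^M .\tag{5}$$

For $\beta=1$, in the variables of Ref. [19], it is

$$
\begin{aligned}
P_0(t)={}&\frac18\int_0^1\!dx\int_0^\infty\!dx_1dx_2\;\delta\Big(t-x-\frac{x_1+x_2}2\Big)\frac{x(1-x)^{M+1}|x_1-x_2|}{\sqrt{x_1x_2}\,(x+x_1)^2(x+x_2)^2}\\
&\times\frac{x_1(1+x_1)+x_2(1+x_2)+2x(1-x)}{[(1+x_1)(1+x_2)]^{(M+1)/2}} .
\end{aligned}\tag{6}
$$

Both have an algebraic tail,

$$P_0(t)\sim c\,t^{-\beta M/2},\qquad c>0 .\tag{7}$$

For Eq. (5) this is immediate. In Eq. (6), restrict to $x_1>x_2$ by symmetry and eliminate $x_1=2t-2x-x_2\ge t-1$. The integrand times $t^{M/2}$ then converges to a multiple of $x(1-x)^{M+1}x_2^{-1/2}(1+x_2)^{-(M+1)/2}(x+x_2)^{-2}$. It is dominated by another multiple of this integrable function.

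*Self-averaging.* Our transform will be nonlinear, so we need $P_0$ to describe a single cavity. Let $S(z)=S_0+za(1-zA)^{-1}a'$ be the scattering matrix. Unitarity gives $1-A^\dagger A=a^\dagger a$ and $1-AA^\dagger=a'a'^\dagger$, hence

$$N(p_n-2p_{n+1}+p_{n+2})=\operatorname{Tr}[(aA^na')^\dagger aA^na'] .$$

Set $z=e^{i\theta-s/2N}$ with $s>0$. Parseval's identity then yields

$$\int\frac{d\theta}{2\pi}\operatorname{Tr}S^\dagger S=M-s+\frac{s^2}N\sum_{n\ge0}e^{-sn/N}p_n+O(1/N).\tag{8}$$

By the Schur complement formula, $zS=1-2(1+F)^{-1}$ with

$$F=\sum_k\frac{1+ze^{i\phi_k}}{1-ze^{i\phi_k}}\,\psi_k\psi_k^\dagger .$$

Here $\phi_k$ are the eigenphases of $\mathcal U$, and $\psi_k$ are the channel components of its eigenvectors. One may write $\psi_k=\Xi^{-1/2}\xi_k$, where the $\xi_k$ are independent standard Gaussian vectors, independent of the phases, and $\Xi=\sum_k\xi_k\xi_k^\dagger$. Since $\Xi/N\to1$, we may replace $\psi_k$ by $\xi_k/\sqrt N$.

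In either circular ensemble of dimension $N'$, the form factor is at most $2N'$ [20]. Fourier expansion therefore gives

$$\operatorname{Var}\sum_kh(\phi_k)\le2N'\int\frac{d\phi}{2\pi}|h|^2 .\tag{9}$$

Consider the part of $F$ with $|\phi_k+\theta|>R/N$. Its mean is $O(s/R)$, because the imaginary part of the kernel is odd. Its variance is $O(1/R)$, by Eq. (9) and the independence of the $\xi_k$. The function $(1+F)^{-1}$ is Lipschitz on the set $F+F^\dagger\ge0$. So, up to a mean error $O(R^{-1/2})+o(1)$, $\operatorname{Tr}S^\dagger S$ is a bounded function of the pairs $(\phi_k,\xi_k)$ within $R/N$ of $-\theta$.

At two different angles, the rescaled phases converge to independent copies of the bulk sine process of class $\beta$ [21]. Letting $N\to\infty$ and then $R\to\infty$, the variance of Eq. (8) vanishes.

The limiting mean depends only on the sine process with Gaussian couplings, which is also the local limit of the Gaussian ensembles at perfect coupling. For those it equals $M-s+s^2\tilde P_0(s)$ [4]. Since $p_n$ is monotone, convergence of the Laplace transforms implies that $p_{\lfloor Nt\rfloor}\to P_0(t)$ in probability, uniformly on bounded intervals.

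*Mean lifetime.* In the limit, Eq. (8) identifies $\ddot P_0(t)\,dt$ as the spectral measure of the scattering matrix, viewed as a stationary function of energy. The second moment of this measure is the mean squared derivative of $S$. Therefore

$$2\int_0^\infty P_0\,dt=\int_0^\infty t^2\ddot P_0\,dt=\mathbb E\operatorname{Tr}\Theta^2,$$

where $\Theta$ is the Wigner–Smith matrix in units of $T_H$.

The eigenvalues of $\Theta^{-1}$ have joint density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\beta M/2}e^{-\beta x_i/2}$ [22]. For $\beta M>2$, the second inverse moment of this Wishart ensemble is $2M/[(M+1)(M-2/\beta)]$ [23]. We obtain

$$\int_0^\infty P_0\,dt=\frac1{g_c},\qquad g_c=\frac{(M+1)(M-2/\beta)}{M}.\tag{10}$$

For $\beta M\le2$ the integral diverges and we set $g_c=0$. As a check, the substitutions $y=x+t$ and $x=uy$ turn the integral of Eq. (5) into $\frac12\int_0^1(u^{M-2}+u^M)\,du=M/(M^2-1)$.

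In the present units, the result of Moreno and Urbina [7] for $\beta=1$ and $M\gg1$ reads

$$P(t)\simeq e^{-Mt}[1+Mf(t)],\qquad f(t)=\frac{e^{-gt}-1+gt}{g^2}.\tag{11}$$

## IV. NONPERTURBATIVE TREATMENT

### A. Ergodic averaging

We first allow $A$ to be any contraction. Write its polar decomposition as $A=U\Omega$, with $U$ unitary and $0\le\Omega\le1$. Fix $\delta$ with $\sqrt\gamma\le\delta\le1$. Let $E_\theta$ project on the eigenvectors of $U$ whose eigenvalues lie within $\delta$ of $e^{i\theta}$. Two small parameters will control the calculation:

$$\epsilon=\max_{0\le m\le n}\sup_\theta\big\|E_\theta[\mathcal J(X_m)-p_m]E_\theta\big\|,\qquad \zeta=(\gamma/\delta^2)^{1/3}.\tag{12}$$

Small $\epsilon$ is a condition of eigenstate-thermalization type [24]. It says that a state of well-defined quasienergy, once kicked by the bath, decays like the microcanonical state. We prove it below for the random-matrix cavity.

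Call a sequence $v_1,\dots,v_L$ *admissible* if $\|v_j\|\le1$ and

$$\sum_{j=0}^L\|v_{j+1}-Uv_j\|^2\le4,\qquad v_0=v_{L+1}=0 .$$

For two admissible sequences and any matrix $Y$,

$$\Big|\sum_{j=1}^L\langle w_j|Y|v_j\rangle\Big|\le L\sup_\theta\|E_\theta YE_\theta\|+\frac{4\sqrt L}{\delta}\|Y\| .\tag{13}$$

To prove this, put $\hat v(\theta)=\sum_je^{-ij\theta}v_j$. The transform of $v_{j+1}-Uv_j$ is $(e^{i\theta}-U)\hat v$, so Parseval's identity gives

$$\int\frac{d\theta}{2\pi}\|\hat v\|^2\le L,\qquad \int\frac{d\theta}{2\pi}\|(1-E_\theta)\hat v\|^2\le\frac4{\delta^2},$$

and likewise for $w$. The sum in Eq. (13) equals $\int\frac{d\theta}{2\pi}\langle\hat w|Y|\hat v\rangle$. Inserting $Y=E_\theta YE_\theta+(1-E_\theta)Y+E_\theta Y(1-E_\theta)$ and applying the Cauchy–Schwarz inequality gives the bound.

We need two such sequences. For unit vectors $v$ and $w$, let

$$v_j=AK^{j-1}v,\qquad w_j=(e^{-\gamma/2}A^\dagger)^{n-j}w .$$

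Any $0\le\Lambda\le1$ satisfies $\|(1-\Lambda)x\|^2\le\|x\|^2-\|\Lambda x\|^2$. We apply this to $v_{j+1}=U\Omega Gv_j$ and to $w_j=e^{-\gamma/2}\Omega U^\dagger w_{j+1}$, and find

$$\|v_{j+1}-Uv_j\|^2\le2\big(\|v_j\|^2-\|v_{j+1}\|^2\big),\qquad \|w_{j+1}-Uw_j\|^2\le\|w_{j+1}\|^2-\|w_j\|^2 .$$

The right-hand sides telescope, and the two end terms add at most 2. Every consecutive piece of either sequence is thus admissible, whatever the size of the opening.

### B. Renewal equation

We compare the true evolution with one in which each jump replaces the state by the microcanonical one. Let

$$\Psi(Y)=A^\dagger\big[e^{-\gamma}Y+(1-e^{-\gamma})\operatorname{tr}Y\big]A,\qquad \overline W_n=\Psi^n(1),\qquad \overline P_n=\operatorname{tr}\overline W_n .$$

Iteration gives

$$\overline W_n=e^{-\gamma n}X_n+(1-e^{-\gamma})\sum_{j=1}^ne^{-\gamma(j-1)}\,\overline P_{n-j}\,X_j .\tag{14}$$

Since $\Psi$ is positive and $\Psi(1)\le1$, the operators $\overline W_m$ decrease with $m$. Each is a nonnegative combination of the $X_j$ with total weight at most one. Hence $\mathcal J(\overline W_m)-\overline P_m$ has norm at most $b$, and its compression to any window $E_\theta$ has norm at most $\epsilon$.

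*Between jumps.* Telescoping the difference of powers gives

$$\langle w|K^n-e^{-\gamma n/2}A^n|v\rangle=\sum_{j=1}^n\langle w_j|G-e^{-\gamma/2}|v_j\rangle .$$

Here $G-e^{-\gamma/2}=-\frac\gamma2(B-1)+O(\gamma^2)$, and $B-1$ is the case $m=0$ of Eq. (12). We apply Eq. (13), noting that $\gamma\sqrt n/\delta=\sqrt{\gamma n}\,\zeta^{3/2}$ and $\gamma\le\zeta\le1$. The result is

$$\|K^n-e^{-\gamma n/2}A^n\|\le C(1+\gamma n)(\epsilon+\zeta).\tag{15}$$

*At a jump.* Divide $\{1,\dots,n\}$ into at most $n/L+1$ blocks of length at most $L$. In a block where $m_-\le n-j\le m_+$, monotonicity gives

$$\mathcal J(\overline W_{n-j})-\overline P_{n-j}\le\big[\mathcal J(\overline W_{m_-})-\overline P_{m_-}\big]+\big(\overline P_{m_-}-\overline P_{m_+}\big).$$

A lower bound holds with $m_-$ and $m_+$ exchanged. The operator in square brackets is constant in the block, so Eq. (13) applies to it. The differences $\overline P_{m_-}-\overline P_{m_+}$ add up to at most one over all blocks. Choosing $L=\lceil(\gamma\delta)^{-2/3}\rceil$, we get

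$$
\begin{aligned}
\gamma\Big|\sum_{j=1}^n\langle v_j|\mathcal J(\overline W_{n-j})-\overline P_{n-j}|v_j\rangle\Big|
&\le\gamma\Big[n\epsilon+4b\Big(\frac nL+1\Big)\frac{\sqrt L}\delta+L\Big]\\
&\le C(1+\gamma n)(\epsilon+\zeta).
\end{aligned}\tag{16}
$$

*Sum over jumps.* By Eq. (3), $\Phi^*(Y)=K^\dagger YK+A^\dagger\mathcal R(Y)A$. Iterating this sorts the histories by the time of the first jump:

$$\langle v|W_m|v\rangle=\|K^mv\|^2+\sum_{j=1}^m\langle v_j|\mathcal R(W_{m-j})|v_j\rangle .\tag{17}$$

For every $m\le n$, the operators $\overline W_m$ satisfy the same equation up to an error

$$\eta=C(1+\gamma n)^2(\epsilon+\zeta).$$

To see this, insert $\overline W$ on the right and replace $\mathcal R$ by $\gamma\mathcal J$, at a cost $C\gamma^2n$. Equation (16) turns the sum into $\gamma\sum_j\overline P_{m-j}\|v_j\|^2$. Equation (15) then replaces $\|v_j\|^2$ by $e^{-\gamma(j-1)}\langle v|X_j|v\rangle$ and $\|K^mv\|^2$ by $e^{-\gamma m}\langle v|X_m|v\rangle$. Up to another $C\gamma^2n$, what remains is Eq. (14).

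Let $e_m=\|W_m-\overline W_m\|$. Positivity of $\mathcal R$ gives

$$e_m\le\eta+\sup_v\sum_{j=1}^m\pi_je_{m-j},\qquad \pi_j=\langle v_j|\mathcal R(1)|v_j\rangle .$$

With $y_j=\|K^jv\|^2$, we have $\pi_j\le\gamma b\,y_{j-1}$ and $\pi_j\le y_{j-1}-y_j$. Therefore

$$\sum_{j=1}^m\pi_j[1+\gamma b(m-j)]\le\gamma b\sum_{i=0}^{m-1}y_i+\gamma b\sum_{i=0}^{m-1}(1-y_i)=\gamma bm .$$

By induction, $e_m\le\eta(1+\gamma bm)$. We have proved that for every contraction $A$,

$$\|W_n-\overline W_n\|\le C(1+\gamma n)^3(\epsilon+\zeta).\tag{18}$$

*The random-matrix cavity.* It remains to bound $\epsilon$, which we do for all $n\le N^2$ at once.

The matrix $A$ is almost surely invertible. Its distribution is invariant under $A\to V^\top AV$ for $\beta=1$ and under $A\to VAV'$ for $\beta=2$, with $V,V'$ unitary. The polar factor $U$ inherits this invariance, and is symmetric for $\beta=1$. So $U$ belongs to the circular ensemble of dimension $N$.

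Cover the circle by $O(1/\delta)$ arcs of length $O(\delta)$, so that every window lies in one of them. By Eq. (9) and Chebyshev's inequality, all $E_\theta$ have rank at most $D=CN\delta$, except with probability $C/(N\delta^2)$.

In both classes the distribution of $A$ is invariant under real rotations. We may therefore fix $A$ and replace $q_\mu$ by $Vq_\mu V^\top$, with $V$ uniform on $SO(N)$. A rotated traceless symmetric matrix $q$ has the isotropic covariance

$$\mathbb E\,q_{ij}q_{kl}=\frac{N\operatorname{tr}q^2}{N^2+N-2}\Big(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}-\frac2N\delta_{ij}\delta_{kl}\Big).$$

It follows that $\|\mathbb E\,\mathcal J(X_m)-p_m\|\le C/N$.

For a unit vector $x$, the quantity $\langle x|\mathcal J(X_m)|x\rangle$ is a $4b$-Lipschitz function of $V$ in the Hilbert–Schmidt metric. By concentration of measure on $SO(N)$ [25], it deviates from its mean by more than $u$ with probability at most $2e^{-Nu^2/C}$.

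The norm of a Hermitian form on $\mathbb C^D$ is at most twice its largest absolute value on a $\frac14$-net of the unit sphere, which needs at most $81^D$ points. There are at most $4N$ distinct projectors $E_\theta$ and $N^2+1$ values of $m$. A union bound gives $\epsilon\le C\sqrt{(D+\ln N)/N}$, except with probability $1/N$.

Now choose $\delta=\max(\gamma,1/N)^{2/7}$. With probability at least $1-CN^{-3/7}$, for every $M$ and all $n\le N^2$,

$$\|W_n-\overline W_n\|\le C(1+\gamma n)^3\max(\gamma,1/N)^{1/7}.\tag{19}$$

This is an operator-norm bound, so it covers all initial states, including states that depend on the cavity.

Finally, let $N\to\infty$ at fixed $M$ and $g$. The normalized trace of Eq. (14) is a Riemann sum for a Volterra equation. By Sec. III and Gronwall's inequality, $\operatorname{tr}W_{\lfloor Nt\rfloor}$ converges in probability to the solution of

$$\boxed{\;P(t)=e^{-gt}P_0(t)+g\int_0^tdu\,e^{-gu}P_0(u)\,P(t-u)\;}\tag{20}$$

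or, equivalently,

$$\tilde P(s)=\frac{\tilde P_0(s+g)}{1-g\tilde P_0(s+g)} .\tag{21}$$

Equations (19)–(21), with $P_0$ given by Eq. (5) or (6), are the central result. The bath and the shape of the position operators enter only through $g$.

The same $P(t)$ describes any initial state $\rho$ chosen independently of $\mathcal U$, such as a wave packet. Indeed, the same concentration inequality gives $\operatorname{Tr}\rho X_m=p_m+o(1)$ uniformly for $m\le N^2$.

### C. Loop corrections

Define a self-energy $\Sigma$ by $1/\tilde P_0(s)=s+M-\Sigma(s+M)$. Equation (21) becomes

$$\tilde P(s)=\frac1{s+M-\Sigma(s+M+g)} .\tag{22}$$

To all orders, decoherence shifts the argument of the self-energy and leaves the classical part unchanged.

For large $M$ at fixed $Mt$, the coherent expansions are [6]

$$
e^{Mt}P_0=\begin{cases}1+\frac12Mt^2-\frac13Mt^3+\frac5{24}M^2t^4+O(M^{-3}),&\beta=1,\\[3pt] 1+\frac1{24}M^2t^4+O(M^{-4}),&\beta=2.\end{cases}
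$$

They correspond to $\Sigma(\nu)=M/\nu-2M/\nu^2+4M^2/\nu^3+\dots$ for $\beta=1$ and to $\Sigma(\nu)=M^2/\nu^3+\dots$ for $\beta=2$.

The function $f$ of Eq. (11) has Laplace transform $1/[\nu^2(\nu+g)]$. Expanding Eq. (22) at fixed $g/M$, we find for $\beta=1$

$$e^{Mt}P=1+Mf+\Big[2M\,\partial_gf+2M^2\,\partial_g^2f-M^2\int_0^tdu\,\partial_gf(u)\Big]+O(M^{-3}).\tag{23}$$

The term $Mf$ is exactly the correction of Ref. [7], and the bracket is the next order. Without time-reversal symmetry the first correction is

$$e^{Mt}P=1+\frac{M^2}{g^4}\Big[gt-3+e^{-gt}\Big(3+2gt+\frac{g^2t^2}2\Big)\Big]+O(M^{-4}).\tag{24}$$

### D. Long-time decay

Any finite order of this expansion decays at the classical rate $M$, up to powers of $t$. The exact solution behaves differently. Put $Z(t)=e^{gt}P(t)$, so that Eq. (20) reads

$$Z=P_0+gP_0*Z .$$

By Eq. (10), the kernel $gP_0$ has total mass $g/g_c$.

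*Weak decoherence, $g<g_c$.* Let $\chi=g_cP_0$, a nonincreasing probability density. Then $gZ=\sum_{k\ge1}(g/g_c)^k\chi^{*k}$. Because of the tail (7), $\chi^{*k}(t)/\chi(t)\to k$ for each $k$ [26].

Among $k$ positive times that add up to $t$, one is at least $t/k$. Hence

$$\chi^{*k}(t)\le k\chi(t/k)\le\text{const}\cdot k^{1+\beta M/2}\chi(t).$$

Dominated convergence of the series gives

$$P(t)\sim\frac{e^{-gt}P_0(t)}{(1-g/g_c)^2}\qquad(t\to\infty).\tag{25}$$

*Strong decoherence, $g>g_c$.* There is now a unique $s_*>0$ with $g\tilde P_0(s_*)=1$. The function $ge^{-s_*t}P_0(t)$ is a nonincreasing probability density with finite mean. The key renewal theorem [27], applied to $e^{-s_*t}Z$, gives

$$P(t)\sim\frac{e^{-(g-s_*)t}}{g^2\,|\tilde P_0'(s_*)|}\qquad(t\to\infty).\tag{26}$$

The case $g=g_c$ follows by comparison, since $Z\ge P_0$, $Z$ increases with $g$, and $s_*\to0$ as $g\downarrow g_c$. The decay rate $\kappa=-\lim_{t\to\infty}t^{-1}\ln P(t)$ is therefore

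$$\boxed{\;\kappa=g\quad\text{for } g\le g_c,\qquad g\,\tilde P_0(g-\kappa)=1\quad\text{for } g>g_c\;}\tag{27}$$

Below $g_c$ the population decays at the decoherence rate, whatever the size of the opening, even though the bath itself removes no particles. The last survivors are particles that sit in narrow resonances until the bath ejects them. Above $g_c$ the survivors have been recycled by the bath many times.

As $g\to\infty$ we have $s_*\to\infty$. The short-time law $P_0=1-Mt+o(t)$ then gives $\kappa=1/\tilde P_0(s_*)-s_*\to M$, the classical rate.

The order of the transition follows from Eq. (7) and

$$\frac1{g_c}-\frac1g=\int_0^\infty dt\,(1-e^{-s_*t})P_0(t).$$

| $\beta M$ | Behavior of $s_*=g-\kappa$ as $g\downarrow g_c$ |
|---|---|
| $1,\,2$ | $g_c=0$, no transition |
| $3$ | $s_*\propto(g-g_c)^2$ |
| $4$ | $s_*\propto(g-g_c)/\lvert\ln(g-g_c)\rvert$ |
| $\ge5$ | $s_*\sim(g-g_c)\big/\big(g_c^2\int_0^\infty tP_0\,dt\big)$, so $\kappa$ has a kink |

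For $\beta=2$ and $M\ge3$, Eq. (5) gives $\int_0^\infty tP_0\,dt=M^2/[(M^2-1)(M^2-4)]$. The slope $d\kappa/dg$ then drops from $1$ to $3/(M^2-1)$ at $g_c=M-1/M$.

### E. Leading eigenvalue and condensation

So far we have taken $N\to\infty$ before $t\to\infty$. We now show that the opposite order gives the same rate.

Since $\Phi$ is a positive map, its spectral radius $r\le1$ is an eigenvalue with a density matrix $\rho_*$ as eigenvector [28]. This is the quasi-stationary state, and $\operatorname{Tr}\rho_*W_n=r^n$. Put $\kappa_N=-N\ln r$. Below, $M$, $g$ and $t$ are fixed, and all estimates hold with probability tending to one as $N\to\infty$.

*Lower bound.* Equations (14) and (19), with $X_j\le1$, give

$$e^{-\kappa_Nt}\le e^{-gt}+g\int_0^tdu\,e^{-gu}P(t-u)+o(1).$$

Since $\kappa\le g$, the limit of the right side is $e^{-\kappa t+o(t)}$ for large $t$. Hence $\kappa_N\ge\kappa-o(1)$.

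*Upper bound.* We start from a crude estimate. Since $\Phi^n(\rho)\ge K^n\rho K^{\dagger n}$,

$$r\ge|\det K|^{2/N}=e^{-\gamma}|\det A|^{2/N}.$$

Unitarity of $\mathcal U$ gives $|\det A|=|\det S_0|$. The matrix $\sqrt NS_0$ tends to a Gaussian matrix, symmetric for $\beta=1$, which is almost surely invertible. So $|\det A|\ge N^{-M}$ and $1-r=O(\ln N/N)$.

Let $\rho_j=AK^{j-1}\rho_*K^{\dagger(j-1)}A^\dagger$ and $L=\lceil N^{6/7}\rceil$. For $j\le L$ we have

$$\rho_j\le A\,\Phi^{j-1}(\rho_*)A^\dagger\le\rho_1,\qquad \operatorname{Tr}\rho_j\ge r^j-\gamma bj=1-o(1),$$

where the second bound follows from Eq. (17).

Apply Eq. (13) with $Y=\mathcal J(X_m)-p_m$ to the sequence $v_j$ generated by each eigenvector of $\rho_*$, and average with the eigenvalues. Both $\epsilon$ and $1/(\delta\sqrt L)$ are $O(N^{-1/7})$. Therefore, uniformly for $m\le Nt$,

$$\operatorname{Tr}[\rho_1\mathcal J(X_m)]\ge\frac1L\sum_{j=1}^L\operatorname{Tr}[\rho_j\mathcal J(X_m)]\ge p_m-o(1).$$

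The eigenvalue equation is $r\rho_*=K\rho_*K^\dagger+\mathcal R(\rho_1)$. Iterating it $n=\lfloor Nt\rfloor$ times and taking the trace gives

$$1\ge\sum_{m=0}^{n-1}r^{-m-1}\operatorname{Tr}\big[\rho_1\mathcal R(K^{\dagger m}K^m)\big].$$

Each trace is nonnegative. By Eq. (15) and the preceding estimate, it is also at least $\gamma[e^{-\gamma m}p_m-o(1)]$. Thus, for any fixed $\kappa'$, the inequality $\kappa_N\ge\kappa'$ implies

$$1\ge g\int_0^tdu\,e^{(\kappa'-g)u}P_0(u)-o(1).$$

If $\kappa'>\kappa$, this fails for large $t$. For $\kappa'>g$ the integral diverges with $t$, by Eq. (7). For $\kappa<\kappa'\le g$ the right side tends to $g\tilde P_0(g-\kappa')>1$. We conclude that

$$-N\ln r\longrightarrow\kappa(g)\quad\text{in probability.}\tag{28}$$

The transition is thus a singularity of the limiting leading eigenvalue of the evolution.

*The surviving state.* To probe $\rho_*$, switch off the bath and record its coherent survival probability $\varphi(t)=\operatorname{Tr}\rho_*X_{\lfloor Nt\rfloor}$. Equations (14), (19) and (28), evaluated in the state $\rho_*$, give

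$$e^{-\kappa t}=e^{-gt}\varphi(t)+g\int_0^tdu\,e^{-gu}\varphi(u)P(t-u)+o(1),$$

uniformly on bounded intervals. By Gronwall's inequality, $\varphi$ converges to the solution of the limiting equation. Using Eq. (21), that solution has Laplace transform $[1-g\tilde P_0(s)]/(s-g+\kappa)$, so

$$\varphi(t)=e^{(g-\kappa)t}\Big[1-g\int_0^tdu\,e^{-(g-\kappa)u}P_0(u)\Big].\tag{29}$$

For $g\ge g_c$ this tends to zero at large $t$. For $g<g_c$ it tends to

$$\varphi(\infty)=1-\frac g{g_c}.\tag{30}$$

This fraction of the quasi-stationary population does not escape coherently within any fixed multiple of the Heisenberg time. In the microcanonical state the corresponding fraction is $P_0(\infty)=0$. Equation (30) is the order parameter of the transition.

## V. CONCLUSIONS

We have obtained the survival probability of a random-matrix cavity under Caldeira–Leggett decoherence to all orders, in the orthogonal and unitary classes and for any number of channels. The correction of Moreno and Urbina is the first term of its large-$M$ expansion. The full solution shows a transition at $T_H/\tau_d=(M+1)(M-2/\beta)/M$, a value set by the second moment of the Wigner–Smith matrix. Below it, decoherence alone fixes the decay rate, and the surviving state has a condensate of weight $1-g/g_c$.

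The bounds (18) and (19) are proved here, and the explicit formulas use the published results for $P_0$ and the delay times quoted in Sec. III. Our model is stroboscopic and has no Ehrenfest time, so the Ehrenfest-time corrections of Ref. [7] lie outside it. Equation (18) does hold for any open quantum map, but we have not shown that $\epsilon$ is small for any particular deterministic one. Doing so would establish the same renewal law for that system.

## References

[1] G. Casati, G. Maspero, and D. L. Shepelyansky, Phys. Rev. E **56**, R6233 (1997).

[2] D. V. Savin and V. V. Sokolov, Phys. Rev. E **56**, R4911 (1997). A misprinted prefactor is corrected in Ref. [4].

[3] K. M. Frahm, Phys. Rev. E **56**, R6237 (1997).

[4] D. V. Savin and H.-J. Sommers, Phys. Rev. E **68**, 036211 (2003).

[5] D. Waltner, M. Gutiérrez, A. Goussev, and K. Richter, Phys. Rev. Lett. **101**, 174101 (2008).

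[6] M. Gutiérrez, D. Waltner, J. Kuipers, and K. Richter, Phys. Rev. E **79**, 046212 (2009).

[7] C. Moreno and J.-D. Urbina, Phys. Rev. E **103**, 052201 (2021); arXiv:2010.03945.

[8] M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A **53**, 193001 (2020).

[9] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[10] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997).

[11] R. S. Whitney, P. Jacquod, and C. Petitjean, Phys. Rev. B **77**, 045315 (2008).

[12] C. W. J. Beenakker, J. Sánchez Fernán, and J. Tworzydło, arXiv:2606.04794.

[13] J. Emerson, R. Alicki, and K. Życzkowski, J. Opt. B **7**, S347 (2005).

[14] A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brandão, arXiv:2111.14907.

[15] D. Poland and H. A. Scheraga, J. Chem. Phys. **45**, 1464 (1966); M. E. Fisher, J. Stat. Phys. **34**, 667 (1984). For reset processes see R. J. Harris and H. Touchette, J. Phys. A **50**, 10LT01 (2017).

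[16] J. F. C. Kingman, J. Appl. Probab. **15**, 1 (1978).

[17] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[18] K. Życzkowski and H.-J. Sommers, J. Phys. A **33**, 2045 (2000).

[19] J. J. M. Verbaarschot, H. A. Weidenmüller, and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985). The variables of Ref. [4] are $\lambda=1-2x$ and $\lambda_i=\cosh\theta_i$, with $\cosh(\theta_1\pm\theta_2)=1+2x_{1,2}$.

[20] F. Haake, *Quantum Signatures of Chaos* (Springer, 2010).

[21] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[22] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[23] F. Mezzadri and N. J. Simm, J. Math. Phys. **52**, 103511 (2011).

[24] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[25] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019), Chap. 5.

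[26] S. Foss, D. Korshunov, and S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions* (Springer, 2011), Chap. 4.

[27] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XI.

[28] D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978).
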